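\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Jump}{\mathrm{Jump}}
\newcommand{\Bif}{\mathrm{Bif}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Moduli of Associative Submanifolds in \\ Squashed $3$-Sasakian Manifolds}
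\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Madnick showed that the Hopf-ruled associative $3$-folds in a squashed $3$-Sasakian $7$-manifold $(M,\varphi_{a,b})$ correspond to pseudo-holomorphic curves $(f,w)$ in $Z\times S^2$. We remove the ruling hypothesis near a compact example. If the generic canonical leaf is $\SO(3)$, if $b^2>2a^2$, and if $w$ is constant or non-special, then \emph{every} nearby associative comes from a curve. This range contains the nearly-parallel structure, and the constant $2$ is optimal.

For arbitrary $M$ and $w$, the curve and its associative have the same infinitesimal deformations for all but a discrete set of ratios $a/b$. In the $7$-sphere the exceptional ratios always accumulate at $0$. We compute them for a great $3$-sphere and show that associatives which are not Hopf-ruled bifurcate at each one.
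\end{abstract}

\tableofcontents

\section{Introduction}

A $\G_2$-structure $\varphi$ on a $7$-manifold singles out the \emph{associative $3$-folds}, those on which $\varphi$ restricts to the volume form \cite{HL}. Any attempt to count them, in the spirit of \cite{DT}, must confront the way their moduli spaces change along a path of co-closed $\G_2$-structures. In this work we describe open subsets of these moduli spaces along a natural family of such paths.

Let $M$ be a compact connected $3$-Sasakian $7$-manifold. Its Reeb fields $A_w$, for $w\in S^2\subset\R^3$, span a distribution $\mathsf A$ and generate an effective action of $G=\SO(3)$ or $\SU(2)$. The $G$-orbits are the \emph{canonical leaves}, and the orbits of the fields $A_w$ are the \emph{Hopf circles}. The quotient $X=M/G$ is a self-dual Einstein orbifold, with twistor space $Z$ \cite[Ch.~13]{BG}. Write the contact forms' derivatives as $d\alpha_1=2(\alpha_2\wedge\alpha_3-\Omega_1)$ and cyclically. Then
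\[
\varphi_{a,b}=a^3\,\alpha_1\wedge\alpha_2\wedge\alpha_3+ab^2\sum\alpha_j\wedge\Omega_j,\qquad a,b>0,
\]
is a co-closed $\G_2$-structure, nearly-parallel exactly when $b^2=5a^2$ \cite{FKMS}. Its associatives depend only on
\[
t:=a^2/b^2 .
\]

The Hopf circles are parametrized by $Z\times S^2$, so a surface $\Sigma=(f,w)$ in $Z\times S^2$ sweeps out a \emph{Hopf-ruled} $3$-fold $\Gamma(\Sigma)$ in $M$. Let $J$ be the product almost-complex structure, with $Z$ strict nearly-K\"ahler. The Correspondence Theorem of Ball and Madnick \cite[Theorem 1.1]{BM} states that a Hopf-ruled associative is locally $\Gamma(\Sigma)$ for a $J$-holomorphic curve $\Sigma$. Conversely, if a compact $J$-holomorphic curve $\Sigma$ is nowhere tangent to the fibers of $Z\times S^2\to X$, then $\Gamma(\Sigma)$ is a compact immersed associative for every $t$. We call such curves \emph{striped}. Taking $f$ horizontal, they obtained examples of every genus in $S^7$ and in the Aloff--Wallach space $N_{1,1}$.

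Their theorem concerns only associatives already known to be ruled, and they ask how the deformation theory of $\Gamma(\Sigma)$ depends on $a$ and $b$. The closest earlier result is due to Kawai \cite{Kawai}. He computed the deformations of five homogeneous associatives in $S^7$ at $t=1/5$, and found that all arise from isometries or from deformations of curves.

We say that the ruling function $w$ is \emph{regular} if it is constant, or if it is non-special in the sense that $H^0(\Sigma,K_\Sigma\otimes w^*K_{S^2})=0$. The latter holds whenever $\deg w$ is at least the genus $g$ of $\Sigma$. In particular, every $w$ is regular when $g\le2$. Our main result removes the ruling hypothesis from the Correspondence Theorem near $\Gamma(\Sigma)$.

\begin{thm}\label{thm:main}
Suppose that $G=\SO(3)$ and $b^2>2a^2$. Let $\Sigma=(f,w)$ be a striped curve with $w$ regular. Then every $\varphi_{a,b}$-associative $3$-fold sufficiently $C^1$-close to $\Gamma(\Sigma)$ is $\Gamma(\Sigma')$ for a $J$-holomorphic curve $\Sigma'$ close to $\Sigma$. Moreover, every infinitesimal associative deformation of $\Gamma(\Sigma)$ comes from an infinitesimal deformation of $\Sigma$.
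\end{thm}

The curve is allowed to be obstructed. The theorem applies, for instance, to the nearly-parallel structure on $N_{1,1}$. It has the following global form.

\begin{cor}\label{cor:global}
Suppose that $G=\SO(3)$. Consider the space of pairs $(t,\iota)$, where $0<t<1/2$ and $\iota$ is a compact associative for the parameter $t$ that is nowhere tangent to a canonical leaf. The associatives $\Gamma(\Sigma)$ with $\deg w=0$ or $\deg w\ge g$ form a union of connected components of this space.
\end{cor}

To treat all $M$ and all $t$, we attach two subsets of $(0,\infty)$ to a striped curve $\Sigma$.
\begin{itemize}
\item $t\in\Jump(\Sigma)$ if, for this value of $t$, some infinitesimal associative deformation of $\Gamma(\Sigma)$ does not come from one of $\Sigma$.
\item $t\in\Bif(\Sigma)$ if $\Gamma(\Sigma)$ is a $C^1$-limit of associatives, for parameters $t_j\to t$, that are not of the form $\Gamma(\Sigma')$.
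\end{itemize}
Outside $\Bif(\Sigma)$, the moduli space of associatives near $\Gamma(\Sigma)$ is therefore the moduli space of curves near $\Sigma$.

\begin{thm}\label{thm:general}
Let $M$ be any compact $3$-Sasakian $7$-manifold, and let $\Sigma=(f,w)$ be any striped curve.
\begin{enumerate}[label=(\alph*)]
\item $\Jump(\Sigma)$ is discrete.
\item If $w$ is regular, then $\Bif(\Sigma)\subset\Jump(\Sigma)$.
\item There is $t_\Sigma\in(0,\infty]$ such that $\Bif(\Sigma)\cap(0,t_\Sigma)$ is discrete. If $f$ is horizontal, one may take $t_\Sigma=\infty$.
\end{enumerate}
\end{thm}

Thus $\Bif(\Sigma)$ is discrete for all the compact examples constructed in \cite{BM}. Exceptional values do occur.

\begin{thm}\label{thm:sphere}
Let $M=S^7\subset\mathbb H^2$, for which $G=\SU(2)$.
\begin{enumerate}[label=(\alph*)]
\item For every striped curve $\Sigma$, the set $\Jump(\Sigma)$ accumulates at $0$.
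\item If $\Gamma(\Sigma)$ is the great sphere $S^7\cap\C^2$, then
\[
\Bif(\Sigma)=\Jump(\Sigma)=\Big\{\frac m4: m=1,2,\dots\Big\}\cup\Big\{\frac1{4(j^2-1)}: j=2,3,\dots\Big\}.
\]
For its quotient in $\RP^7$, where $G=\SO(3)$, both sets equal $\{m/2:m=1,2,\dots\}$.
\end{enumerate}
\end{thm}

So in Theorem \ref{thm:main} the constant $2$ cannot be lowered, and the hypothesis on $G$ cannot be dropped. Part (b) also produces embedded associative $3$-spheres in $S^7$ that are not Hopf-ruled, for arbitrarily small values of $a/b$.

We leave two points open. We do not know whether Theorem \ref{thm:main} holds without the regularity of $w$, or whether $t_\Sigma$ can always be taken infinite. Curves that are somewhere tangent to the fibers over $X$ are not considered.

Section \ref{sec:prelim} recalls the structure equations. In \S\ref{sec:linear} we compute and analyze the deformation operator, and in \S\ref{sec:nonlinear} we pass to actual deformations. Section \ref{sec:sphere} treats the $7$-sphere.

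\subsection{Discussion: Fourier Modes along the Ruling}

A normal field of $\Gamma(\Sigma)$ has a component $V$ that moves its projection to $X$, and a component $U$ along the canonical leaves. We expand both in Fourier modes along the Hopf circles. The modes $k$ lie in $\Z$ if $G=\SO(3)$, and in $\frac12\Z$ if $G=\SU(2)$. Such an expansion was used by Moore \cite{Moore} to compare the Cayley and complex deformations of complex cones.

Deformations of $\Sigma$ involve only the modes $0$ and $1$. When $f$ is horizontal and $w$ is constant, the modes decouple, and for $k\neq1$ the linearized equation becomes
\begin{equation}\label{eq:model}
\partial^*\partial V=(1-k)(2+k/t)\,V .
\end{equation}
If $t<1/2$, the coefficient on the right is negative for every integer $k\ne0,1$. This is the source of Theorem \ref{thm:main}. For $k=\frac12$ it is positive and unbounded as $t\to0$, which is the source of Theorem \ref{thm:sphere}.

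For a general curve the modes are coupled by terms with no sign. These terms cancel when the equation is tested against the positive modes minus the negative modes.

\subsection{Terminology}

(1) Let $\T$ be $\R/\pi\Z$ if $G=\SO(3)$, and $\R/2\pi\Z$ if $G=\SU(2)$. It acts on each $M\times\{w\}$ by the flow of $A_w$, and $Z\times S^2=(M\times S^2)/\T$. A compact surface in this orbifold means a closed connected $3$-manifold $N$ with a locally free $\T$-action and an equivariant map $(\iota,w)\colon N\to M\times S^2$. Then $\Sigma=N/\T$, and $\Gamma(\Sigma)$ is the map $\iota$. If $Z$ is smooth, $N$ is simply the pulled-back circle bundle. Genus, degree and $H^0$ refer to the Riemann surface underlying $\Sigma$.

(2) A subset of $(0,\infty)$ is \emph{discrete} if it has no accumulation point in $(0,\infty)$.

(3) In proofs we use the parameter $s:=1/t$.

\section{Preliminaries}\label{sec:prelim}

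\subsection{Structure Equations}

Let $\mathcal B\to M$ be the $\SO(4)$-coframe bundle of \cite[\S3]{BM}, with tautological forms $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\dots,\beta_4$. Put
\begin{gather*}
\alpha=\alpha_1,\qquad \gamma=\alpha_2+i\alpha_3,\qquad \theta_1=\beta_1+i\beta_2,\qquad\theta_2=\beta_3+i\beta_4,\\
\omega=\Omega_1=\tfrac i2(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2),\qquad \sigma=\Omega_2-i\Omega_3=\theta_1\wedge\theta_2 .
\end{gather*}
Locally $\mathcal B$ is the product of the frame bundle of $X$ with $\SO(3)$ \cite[\S3.2.1]{BM}. Let $(\rho,\tau)$ and $(\nu,\kappa)$ be the two halves of the Levi-Civita form of $X$, and let $(\zeta,\upsilon)$ be the Maurer--Cartan form of $\SO(3)$. In each pair the first form is real and the second is complex. Then $\alpha=\rho-\zeta$ and $\gamma=\tau-\upsilon$, and
\begin{equation}\label{eq:structure}
\begin{aligned}
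d\theta_1&=-i(\rho+\nu)\wedge\theta_1+\bar\kappa\wedge\theta_2-\bar\theta_2\wedge\bar\tau,\\
d\theta_2&=-i(\rho-\nu)\wedge\theta_2-\kappa\wedge\theta_1-\bar\tau\wedge\bar\theta_1,\\
d\tau&=2i\rho\wedge\tau-2\bar\sigma,\qquad d\rho=i\tau\wedge\bar\tau-2\omega,\\
d\upsilon&=2i\zeta\wedge\upsilon,\qquad\qquad\ d\zeta=i\upsilon\wedge\bar\upsilon .
\end{aligned}
\end{equation}
These express, in order, that the connection on $X$ is torsion-free, that $X$ is self-dual Einstein, and the Maurer--Cartan equation. The forms $(\zeta,\upsilon,\nu,\kappa)$ make up the natural connection on $\mathcal B$, for which the Reeb fields are parallel.

The first vector of a frame is $A_w$ for some $w$, and this makes $\mathcal B$ a $\U(2)$-bundle over $M\times S^2$. The $(1,0)$-forms of $J$ are spanned by $\theta_1,\theta_2,\tau$ on $Z$ and by $\upsilon$ on $S^2$. A curve in $Z$ is horizontal when $\tau$ vanishes on it.

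The differentials of the Reeb flows lift the $\T$-action to $\mathcal B$. Its generator $T$ is tangent to the $\SO(3)$ factor, with $\zeta(T)=-1$ and $\upsilon(T)=0$. Set
\[
n:=\tfrac i2\,\mathcal L_T .
\]
We say that an eigenvector of $n$ with eigenvalue $k$ has \emph{mode} $k$. By \eqref{eq:structure}, $\upsilon$ has mode $1$, while $\theta_j,\tau,\rho,\nu,\kappa,\zeta$ have mode $0$.

\subsection{Associative $3$-folds}

We have $\ast\varphi_{a,b}=a^2b^2\psi_s$, where
\[
\psi_s=s\Psi_1+\Psi_2,\qquad \Psi_1=\tfrac12\omega^2,\qquad \Psi_2=\tfrac i2\gamma\wedge\bar\gamma\wedge\omega-\alpha\wedge\operatorname{Im}(\gamma\wedge\sigma).
\]
Both $\Psi_1$ and $\Psi_2$ are closed, and $\Psi_1$ is the volume form of $X$. A $3$-fold is associative, for one of its orientations, exactly when every contraction of $\psi_s$ vanishes on it \cite{HL}. Up to constants and conjugation, the contractions are $\operatorname{Im}(\gamma\wedge\sigma)$ and
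\begin{equation}\label{eq:chi}
\begin{aligned}
\chi_0&=\bar\gamma\wedge\omega-\alpha\wedge\sigma,\\
\chi_1&=\bar\theta_1\wedge(s\omega+\tfrac i2\gamma\wedge\bar\gamma)+\alpha\wedge\gamma\wedge\theta_2,\\
\chi_2&=\bar\theta_2\wedge(s\omega+\tfrac i2\gamma\wedge\bar\gamma)-\alpha\wedge\gamma\wedge\theta_1 .
\end{aligned}
\end{equation}
More precisely, the vectors dual to $\gamma,\theta_1,\theta_2$ give $\frac i2\chi_0,\frac i2\chi_1,\frac i2\chi_2$. We recall the part of the Correspondence Theorem that we need.

\begin{lem}[cf.\ \cite{BM}]\label{lem:ruled}
Let $(\iota,w)\colon N\to M\times S^2$ be equivariant. In an equivariant local frame,
\[
\chi_0=-\alpha\wedge\sigma,\qquad \chi_1=\alpha\wedge(\tau-\upsilon)\wedge\theta_2,\qquad\chi_2=-\alpha\wedge(\tau-\upsilon)\wedge\theta_1 .
\]
Suppose that $N\to X$ has rank $2$ everywhere. Then $\iota$ is associative for one value of $s$ if and only if it is associative for all $s$, and this holds if and only if $\Sigma$ is $J$-holomorphic.
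\end{lem}

\begin{proof}
The forms $\theta_j,\tau,\upsilon$ and their conjugates annihilate $T$, so any product of three of them vanishes on $N$. This gives the formulas. Separating modes, $\iota$ is associative exactly when $\sigma$, $\tau\wedge\theta_j$ and $\upsilon\wedge\theta_j$ all vanish.

If $\sigma=0$, we can rotate the frame so that $\theta_2=0$. Then $\theta_1\wedge\bar\theta_1\neq0$ by the rank assumption, and the remaining conditions say that $\tau$ and $\upsilon$ are multiples of $\theta_1$. This is $J$-holomorphicity, and the converse is clear.
\end{proof}

\section{Infinitesimal Deformations}\label{sec:linear}

From now on $\Sigma$ is a striped curve, and $\iota\colon N\to M$ is $\Gamma(\Sigma)$.

\subsection{Adapted Frames}

We use equivariant local frames with $\theta_2=0$ on $N$, and write $\eta=\theta_1$. The equation for $d\theta_2$ gives $\kappa\wedge\eta=0$. Hence
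\[
\tau=x\eta,\qquad\upsilon=y\eta,\qquad\kappa=S\eta,\qquad\gamma=P\eta,\quad P:=x-y .
\]
Here $x$ and $S$ have mode $0$, and $y$ has mode $1$. The map $f$ is horizontal when $x=0$, and $w$ is constant when $y=0$.

The subbundle $\{\alpha=\theta_1=0\}$ of $\iota^*TM$ is complementary to $TN$. We describe its sections $\xi$ by the components
\[
V=\overline{\theta_2(\xi)},\qquad U=\gamma(\xi).
\]
These are sections of $\T$-equivariant Hermitian line bundles, with connections
\[
\nabla V=dV-i(\rho-\nu)V,\qquad\nabla U=dU-2i\rho U .
\]
Write $\nabla=\eta\,\partial+\bar\eta\,\bar\partial+\alpha\,T$. The operators $\partial$ and $\bar\partial$ commute with $n=\frac i2T$. We denote the mode $k$ parts by $V_k,U_k$, where $k\in\Z$ if $G=\SO(3)$ and $k\in\frac12\Z$ otherwise. We use the real inner product $\langle V,V'\rangle=\operatorname{Re}\int_NV\bar V'\,\alpha\wedge\omega$, and likewise for $U$. The operator $n$ is symmetric.

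\begin{lem}\label{lem:bundles}
\begin{enumerate}[label=(\alph*)]
\item $\langle\partial V,U\rangle=-\langle V,\bar\partial U\rangle$.
\item $\overline{V_k}\,\eta$ is a section of $K_\Sigma\otimes L_k$, where $L_k\to\Sigma$ has connection $d+2i(\rho-k\alpha)$. It is holomorphic exactly when $\partial V_k=0$. Moreover, $L_1=w^*K_{S^2}$.
\item View $U$ as a map $N\to\R^3$ orthogonal to $w$, by means of the Reeb fields. Then $U$ has mode $1$ exactly when this map is constant on the Hopf circles. On mode $1$, the operator $\bar\partial$ is the Cauchy--Riemann operator of $w^*TS^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $N$ we have $d\eta=-i(\rho+\nu)\wedge\eta$, and $d\alpha$ is a multiple of $\eta\wedge\bar\eta$. Part (a) is Stokes' theorem for the global form $V\bar U\,\bar\eta\wedge\alpha$.

For (b), put $v=\overline{V_k}$, so that $Tv=2ikv$. The horizontal part of $\nabla v$ is
\[
dv-i(\rho+\nu)v+2i(\rho-k\alpha)v .
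\]
The first two terms give the Levi-Civita derivative of $v\eta$. For $k=1$ the last term is $2i\zeta v$, and $d+2i\zeta$ is the connection on $K_{S^2}$.

For (c), note that $\nabla U=(dU-2i\zeta U)-2i\alpha U$. The bracket is the Levi-Civita derivative in $w^*TS^2$.
\end{proof}

\subsection{The Deformation Operator}

\begin{prop}\label{prop:operator}
The infinitesimal associative deformations of $\iota$ form the kernel of the self-adjoint elliptic operator
\[
\cD_s(V,U)=\big(\bar\partial U+R_sV,\ (1-n)U-\partial V\big),
\]
where
\[
R_sV=(2+sn)V+P\,(n+1)(\bar PV)+P\bar S\,\bar V .
\]
\end{prop}

\begin{proof}
Contraction of $\psi_s$ with a tangent vector of a $3$-fold vanishes on that $3$-fold. So near $\iota$ it suffices to impose $\chi_2=\chi_0=0$. Since all contractions vanish on $N$, their linearizations do not depend on how the variation is lifted to $\mathcal B$. Choose the lift on which $\theta_2=\bar V$ and $\tau=U$, and on which $\theta_1,\rho,\nu,\kappa,\zeta,\upsilon$ vanish. Cartan's formula and \eqref{eq:structure} give
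\[
\delta\theta_1=-(\bar S\bar V+\bar xV)\,\bar\eta,\qquad\delta\theta_2=\nabla\bar V-\bar U\bar\eta,\qquad\delta\gamma=\nabla U+2V\bar\eta .
\]
In particular $\delta\omega=0$. The variation of $\alpha$ does not contribute, because $\sigma=\gamma\wedge\theta_1=0$ on $N$. Therefore
\begin{align*}
\delta\chi_0&=\overline{\delta\gamma}\wedge\omega-\alpha\wedge\eta\wedge\delta\theta_2
=\overline{\big((1-n)U-\partial V\big)}\;\alpha\wedge\eta\wedge\bar\eta,\\
\delta\chi_2&=(s+|P|^2)\,\overline{\delta\theta_2}\wedge\omega-\alpha\wedge\delta\gamma\wedge\eta-P\,\alpha\wedge\eta\wedge\delta\theta_1\\
&=\big((s+|P|^2)\,nV+\bar\partial U+2V+P\bar xV+P\bar S\bar V\big)\,\alpha\wedge\eta\wedge\bar\eta .
\end{align*}
Since $\bar y$ has mode $-1$, we have $(n+1)(\bar PV)=\bar P\,nV+\bar xV$. This gives the stated formula.

Symmetry follows from Lemma \ref{lem:bundles}(a). The determinant of the principal part is $\bar\partial\partial-(s+|P|^2)n^2$, whose symbol is definite.
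\end{proof}

Write $H(\xi,\xi')=\langle\cD_s\xi,\xi'\rangle$. If $\xi$ satisfies the second equation $(1-n)U=\partial V$, then so does any sum of its modes, and
\begin{equation}\label{eq:energy}
H(\xi,\xi)=\langle(n-1)U,U\rangle+\langle(2+sn)V,V\rangle+\langle(n+1)\bar PV,\bar PV\rangle+\langle P\bar S\bar V,V\rangle .
\end{equation}
We will repeatedly use the following bookkeeping:
\begin{equation}\label{eq:modes}
\bar PV_k\ \text{ has modes } k \text{ and } k-1,\qquad P\bar S\,\overline{V_k}\ \text{ has modes } -k\text{ and }1-k .
\end{equation}

\subsection{Ruled Sections}

Our notation depends on whether $w$ is constant.
\begin{itemize}
\item If $w$ is non-constant, let $\cY$ be the space of all $U$ of mode $1$. Let $\Pi$ be the orthogonal projection that deletes mode $0$ from both components of a pair, and mode $1$ from the first component.
\item If $w$ is constant, let $\cY$ be the space of constant maps $N\to w^\perp$. Let $\Pi$ delete only mode $0$ from both components.
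\end{itemize}
The \emph{ruled sections} are the elements of
\[
\cR=\{(V_0,\,U_0+u):u\in\cY\}.
\]
Let $\xi^\perp$ denote the component of $\xi$ in $\cR^\perp$. Since
\[
R_sV_0=(2+P\bar x)V_0+P\bar S\,\overline{V_0},
\]
we have $\Pi\cD_s\cR=0$.

The space $K_0=\cR\cap\ker\cD_s$ does not depend on $s$. It contains every element of $\ker\cD_s$ with $nV=0$. Indeed, such an element has $U=U_0+U_1$. If $w$ is constant, then $U_1$ is moreover a holomorphic function, and hence is constant.

A normal field of $\Sigma$ in $Z\times S^2$ has components $(\bar\theta_2,\tau,\upsilon)=(V_0,U_0,-U_1)$. Linearizing Lemma \ref{lem:ruled} identifies $K_0$ with the space of infinitesimal deformations of $\Sigma$. Thus $1/s\in\Jump(\Sigma)$ exactly when $\ker\cD_s\ne K_0$.

The nonlinear problem will be governed by the space
\[
\cN_s=\{\xi\in\cR^\perp\cap H^1:\Pi\cD_s\xi=0\}.
\]
The map $\xi\mapsto\xi^\perp$ embeds $\ker\cD_s/K_0$ in $\cN_s$.

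\begin{lem}\label{lem:N}
Let $\xi=(V,U)\in\cN_s$.
\begin{enumerate}[label=(\alph*)]
\item We have $(1-n)U=\partial V$. If $V=0$, then $\xi=0$.
\item If $w$ is non-constant and regular, then $V_1=0$.
\item If $w$ is regular and $1/s\notin\Jump(\Sigma)$, then $\xi=0$.
\item If $f$ is horizontal and $1/s\notin\Jump(\Sigma)$, then $V=V_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The section $\xi$ has no mode $0$, so the second equation holds in every mode. If $V=0$, then $U=U_1$. When $w$ is constant we also have $\bar\partial U_1=0$. In both cases $U\in\cY\cap\cY^\perp=0$.

(b) Mode $1$ of the second equation reads $\partial V_1=0$. Apply Lemma \ref{lem:bundles}(b).

(c) If $w$ is constant, then $\cD_s$ preserves mode $0$ and its complement, so $\xi\in\ker\cD_s\cap\cR^\perp=0$.

If $w$ is non-constant, then $V$ has no modes $0,1$ by (b). So $\langle R_sV,V_0'\rangle=\langle V,R_sV_0'\rangle=0$ for every $V_0'$ of mode $0$. Hence $\cD_s\xi=(h,0)$ with $h$ of mode $1$. On mode $1$ the operator $\bar\partial$ is elliptic on $\Sigma$ with injective adjoint, so $h=\bar\partial u$ for some $u\in\cY$. Then $\xi-(0,u)\in\ker\cD_s=K_0$, and so $\xi=0$.

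(d) If $x=0$, then $R_sV=(2+sn+|y|^2n)V-y\bar S\bar V$. This couples mode $k$ only to mode $1-k$. The part of $\xi$ outside modes $0,1$ therefore lies in $\ker\cD_s\cap\cR^\perp=0$.
\end{proof}

\subsection{Vanishing and Positivity}

Let $\xi_+$ and $\xi_-$ denote the sums of the positive and of the negative modes of $\xi$.

\begin{prop}\label{prop:vanish}
If $G=\SO(3)$, $s>2$ and $w$ is regular, then $\cN_s=0$.
\end{prop}

\begin{proof}
Let $\xi\in\cN_s$. By Lemma \ref{lem:N}(b), both $\xi_+$ and $\xi_-$ are fixed by $\Pi$. Since $H$ is symmetric,
\[
0=H(\xi,\xi_+-\xi_-)=H(\xi_+,\xi_+)-H(\xi_-,\xi_-).
\]
Apply \eqref{eq:energy} to each term, remembering that all modes are integers.

By \eqref{eq:modes}, $P\bar S\,\overline{V_+}$ has modes $\le0$ and $P\bar S\,\overline{V_-}$ has modes $\ge1$. So the last term of \eqref{eq:energy} vanishes in both cases. Also, $\bar PV_+$ has modes $\ge0$ and $\bar PV_-$ has modes $\le-1$. Consequently
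\[
H(\xi_+,\xi_+)\ge(s+2)\|V_+\|^2,\qquad H(\xi_-,\xi_-)\le-(s-2)\|V_-\|^2 .
\]
Hence $V=0$, and $\xi=0$ by Lemma \ref{lem:N}(a).
\end{proof}

\begin{prop}\label{prop:positive}
Let $G$ and $w$ be arbitrary. If $s$ is sufficiently large, then $\langle nV,V\rangle>0$ for every non-zero $(V,U)\in\cN_s$.
\end{prop}

\begin{proof}
Let $C$ denote a constant depending only on $\Sigma$, and put $m=-\langle nV_-,V_-\rangle\ge\frac12\|V_-\|^2$. Since $\xi_-$ is fixed by $\Pi$,
\[
0=H(\xi,\xi_-)=H(\xi_-,\xi_-)+\langle R_sV_+,V_-\rangle .
\]
By \eqref{eq:energy} and \eqref{eq:modes}, the first term is at most $-sm+C\|V_-\|^2$.

In the second term, $2+sn$ contributes nothing. The operator $P(n+1)\bar P$ shifts modes by at most one, so it contributes only through $V_{1/2}$. The second term is therefore at most $C\|V_+\|\,\|V_-\|$. We obtain
\[
(s-2C)\,m\le C\sqrt{2m}\,\|V_+\|,
\]
so $m\le\frac14\|V_+\|^2$ for large $s$. Then $\langle nV,V\rangle\ge\frac12\|V_+\|^2-m\ge\frac14\|V_+\|^2$. If $V_+=0$, then $m=0$, so $V=0$ and $\xi=0$.
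\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
The operators $\cD_s\colon H^1\to L^2$, for $s>0$, form an analytic Fredholm family. Off a discrete set their kernels have a constant dimension $d$ and vary analytically.

Let $\xi(s)$ be a local analytic section of these kernels. Differentiate $\cD_s\xi(s)=0$ and pair the result with $\xi(s)$. Since $\partial_s\cD_s(V,U)=(nV,0)$, we find $\langle nV,V\rangle=0$. This quantity is the same for $\xi$ and for $\xi^\perp\in\cN_s$. When $s$ is large, Proposition \ref{prop:positive} therefore gives $\xi(s)\in K_0$. Hence $d=\dim K_0$, and $\ker\cD_s=K_0$ off a discrete set.
\end{proof}

\section{Associatives near Hopf-Ruled Associatives}\label{sec:nonlinear}

Associatives that converge to $\iota$ in $C^1$, for parameters $s_j\to s\in(0,\infty)$, also converge smoothly once they are written as graphs. This is standard elliptic regularity, and we use it without further comment.

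\subsection{A Chart Adapted to the Ruling}

Let $G$ act on the right, and identify its Lie algebra with $\R^3$ by means of the Reeb fields. Given $\xi=(V,U)$, let $v$ be the vector field along $\iota$ with components $(V,0)$. Write $U=U'+u$ with $u\in\cY$ and $U'\perp\cY$, and define
\[
\iota_\xi(p)=\exp_{\iota(p)}\big(v(p)\big)\cdot e^{U'(p)}\cdot e^{u(p)} .
\]
Here $\exp$ is the exponential map of the $3$-Sasakian metric.

We carry the adapted frames of $\iota$ along with this deformation. First transport them by the natural connection along the geodesic, then along the curve $r\mapsto \exp(v)\cdot e^{rU'}$. Finally apply the differential of $e^u\in G$. In the resulting frames, write $\chi_j=c_j\,\alpha\wedge\eta\wedge\bar\eta$, where $\alpha\wedge\eta\wedge\bar\eta$ is the fixed form coming from $\iota$. Put
\[
\mathcal F_s(\xi)=(c_2,\bar c_0).
\]
This is a smooth pointwise function of $s$ and of the $1$-jets of $V$, $U'$ and $u$. It vanishes when $\iota_\xi$ is associative, and its derivative at $0$ is $\cD_s$.

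\begin{lem}\label{lem:chart}
\begin{enumerate}[label=(\alph*)]
\item If $\xi\in\cR$ is small, then $\iota_\xi=\Gamma(\Sigma')$ for a surface $\Sigma'$ close to $\Sigma$, and $\Pi\mathcal F_s(\xi)=0$.
\item Every immersion smoothly close to $\iota$ is a reparametrization of $\iota_\xi$ for some small $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $G$ preserves the metric and the natural connection. Since $V$ and $U'$ have mode $0$, the first two steps of the construction commute with the flow of $A_w$ and leave $w$ unchanged. The element $e^u$ is constant on each Hopf circle. It conjugates this flow to the flow of $A_{w'}$, where $w'=\operatorname{Ad}(e^{-u})w$.

So $(\iota_\xi,w')$ is equivariant, and so are its frames. By Lemma \ref{lem:ruled}, $c_0$ has mode $0$ and $c_2$ has modes $0$ and $1$. If $w$ is constant, then so is $w'$. In that case $\upsilon=0$, and $c_2$ has mode $0$.

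(b) By the tubular neighborhood theorem, the immersion is a graph $\exp(v^\circ)\cdot e^{U^\circ}$ with $(V^\circ,U^\circ)$ small. Fix a Hopf circle of $N$ and a small vector $u\perp w$. Along the circle, factor
\[
e^{U^\circ}e^{-u}=e^{\vartheta w}e^{U'},\qquad U'\perp w .
\]
Here $\vartheta$ and $U'-(U^\circ-u)$ vanish to second order in $(U^\circ,u)$.

The factor $e^{\vartheta w}$ moves the base point of $v^\circ$ along the same circle. Hence the loop over this circle, translated by $e^{-u}$, is again a graph over it. For this new graph, the mean of $U'$ equals the mean of $U^\circ$, minus $u$, up to terms of second order.

By the implicit function theorem, a unique small $u$ makes this mean vanish, and $u$ depends smoothly on the circle. By Lemma \ref{lem:bundles}(c), the vanishing of these means says that $U'$ has no mode $1$. If $w$ is constant, we instead use a single vector $u$ and take the mean over all of $N$.
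\end{proof}

\begin{prop}\label{prop:blowup}
Let $\xi_j\to0$ smoothly and $s_j\to s$. Suppose that $\iota_{\xi_j}$ is associative for $s_j$ and is not of the form $\Gamma(\Sigma')$. Then $\xi_j^\perp\neq0$, and a subsequence of $\xi_j^\perp/\|\xi_j^\perp\|_{H^1}$ converges in $H^1$ to a non-zero element of $\cN_s$.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:chart}(a). The same lemma gives
\[
0=\Pi\big(\mathcal F_{s_j}(\xi_j)-\mathcal F_{s_j}(\xi_j-\xi_j^\perp)\big)=\Pi\cD_s\xi_j^\perp+e_j .
\]
The projections onto $\cR$ and $\cY$ are bounded on $C^1$ and on $H^1$. So the mean value theorem gives $\|e_j\|_{L^2}=o(\|\xi_j^\perp\|_{H^1})$.

For $\xi\in\cR^\perp$, the section $(1-\Pi)\cD_s\xi$ involves only modes $0$ and $1$ of $R_sV$. It is therefore bounded in $L^2$ by $C\|\xi\|_{L^2}$. The elliptic estimate for $\cD_s$ then yields
\[
\|\xi\|_{H^1}\le C\big(\|\Pi\cD_s\xi\|_{L^2}+\|\xi\|_{L^2}\big),\qquad\xi\in\cR^\perp .
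\]
By Rellich's theorem, a subsequence of the normalized sections converges in $L^2$. By the estimate it converges in $H^1$, and the limit has norm one and lies in $\cN_s$.
\end{proof}

\subsection{Regular Ruling Functions}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}(b)]
Suppose that $\cN_s=0$. Then $\ker\cD_s=K_0$. By Lemma \ref{lem:chart} and Proposition \ref{prop:blowup}, every associative close to $\iota$, for a parameter close to $s$, is $\iota_\xi$ with $\xi\in\cR$. It is thus $\Gamma(\Sigma')$ with $\Sigma'$ close to $\Sigma$, and $\Sigma'$ is $J$-holomorphic by Lemma \ref{lem:ruled}.

The hypothesis $\cN_s=0$ is supplied by Proposition \ref{prop:vanish} for Theorem \ref{thm:main}, and by Lemma \ref{lem:N}(c) for Theorem \ref{thm:general}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
The set in question is open by the preceding proof, since $\Sigma'$ has the same genus and degree as $\Sigma$.

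To see that it is closed, let $\Gamma(\Sigma_j)$ converge to an associative $\iota$ that is nowhere tangent to a leaf. Every tangent space of $\iota$ meets $\mathsf A$ non-trivially. An associative plane is determined by any two independent vectors in it, so the intersection is a line.

The generators of the circle actions are unit sections of line fields that converge to this one. After passing to a subsequence, they converge smoothly, together with their flows and ruling functions. By Lemma \ref{lem:ruled}, $\iota=\Gamma(\Sigma)$ for a striped curve $\Sigma$. Sufficiently close circle actions are conjugate by a diffeomorphism close to the identity \cite{GK}. So $\Sigma_j$ and $\Sigma$ eventually have the same genus and degree.
\end{proof}

\subsection{Arbitrary Ruling Functions}\label{sec:action}

If $w$ is not regular, $\cN_s$ can be non-zero for every $s$. We then use the Chern--Simons type functional of Donaldson and Thomas \cite{DT}.

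For an immersion close to $\iota$, let $\cA_k$ be the integral of $\Psi_k$ over a short homotopy from $\iota$ to it, where $k=1,2$. The critical points of $s\cA_1+\cA_2$ are the associatives. By the proof of Proposition \ref{prop:operator}, the Hessian at $\iota$ is $2H$. Differentiating in $s$, we see that the Hessian of $\cA_1$ is $2\langle nV,V'\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
Let $\mathcal P$ be the set of $s$ for which $\langle nV,V\rangle>0$ on $\cN_s\setminus\{0\}$. It contains all large $s$ by Proposition \ref{prop:positive}. If $f$ is horizontal, then by Lemma \ref{lem:N}(a,d) it contains every $s$ with $1/s$ outside the discrete set $\Jump(\Sigma)$. So it suffices to show that
\[
E=\{s\in\mathcal P:1/s\in\Bif(\Sigma)\}
\]
is discrete. We do this in three steps.

(i) \emph{If $s\in E$, then $\iota$ is a limit of associatives, for parameters $s_j\to s$, on which $\cA_1>0$.}

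A Hopf-ruled $3$-fold projects to $X$ with rank at most $2$, so every contraction of $\Psi_1$ vanishes on it. In our chart, $\cA_1$ and its first derivative therefore vanish along $\cR$. The functional $\cA_1$ is the integral of a smooth function of $1$-jets, so Taylor's formula gives
\[
\cA_1(\iota_\xi)=\langle nV^\perp,V^\perp\rangle+o\big(\|\xi^\perp\|_{H^1}^2\big)\qquad\text{as }\xi\to0\text{ in }C^1 .
\]
The claim now follows from Proposition \ref{prop:blowup} and the definition of $\mathcal P$.

(ii) \emph{Reduction to finite dimensions.}

Fix $s_*>0$. The $3$-Sasakian structure is real-analytic, since the metric is Einstein and the Reeb fields are Killing. On normal graphs, the gradient of $s\cA_1+\cA_2$ is thus a real-analytic map $C^{1,1/2}\times(0,\infty)\to C^{0,1/2}$, whose derivative at $0$ is $2\cD_s$.

Lyapunov--Schmidt reduction, as in \cite{Simon}, yields a real-analytic function $F(z,s)$ near $(0,s_*)$ in $\ker\cD_{s_*}\times\R$, with $F(0,s)=0$. The solutions of $\partial_zF=0$ correspond to the associatives near $\iota$, and at such a solution $\partial_sF=\cA_1$.

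(iii) \emph{Finiteness.}

In a small closed box around $(0,s_*)$, consider the semianalytic set
\[
Q=\{\partial_zF=0,\ \partial_sF>0\}.
\]
We use the following facts from \cite{BiM}. A relatively compact semianalytic set has a finite stratification by connected analytic manifolds. Its image under an analytic map defined near its closure is subanalytic. A bounded subanalytic set of dimension at most $1$ differs from its closure by a finite set.

On each stratum of $Q$ we have $dF=\partial_sF\,ds$. So the image $Q'\subset\R^2$ of $Q$ under $(s,F)$ has dimension at most $1$. On each stratum of $Q\cap\{F=0\}$ the same identity gives $ds=0$. So $Q'\cap\{F=0\}$ is finite, and hence so is $\overline{Q'}\cap\{F=0\}$.

By (i), every $s\in E$ close to $s_*$ satisfies $(s,0)\in\overline{Q'}$. Thus $E$ is finite near $s_*$.
\end{proof}

\section{The $7$-Sphere}\label{sec:sphere}

In this section $M=S^7$. The group $\T=\R/2\pi\Z$ acts freely on $N$, so every mode in $\frac12\Z$ occurs.

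\subsection{Exceptional Values for an Arbitrary Curve}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(a)]
By \eqref{eq:modes}, $\cD_s$ preserves the space of sections with modes in $\frac12+\Z$. This space meets $K_0$ trivially. Split it into mode $\frac12$ and the sum $\mathcal H'$ of the remaining modes.

The off-diagonal blocks of $\cD_s$ are bounded, are independent of $s$, and involve only $V$. Hence the diagonal block $\cD_s'$ on $\mathcal H'$ is self-adjoint with compact resolvent.

Suppose that $\cD_s'\xi=(h,0)$ with $\xi\in\mathcal H'$. Pair this equation with $\xi_+-\xi_-$ and use \eqref{eq:energy} and \eqref{eq:modes}. We get
\[
\|h\|\,\|V\|\ge H(\xi_+,\xi_+)-H(\xi_-,\xi_-)\ge(\tfrac s2-C)\|V\|^2 .
\]
So for large $s$ the block $\cD'_s$ is invertible, and $\|V\|\le\|h\|$.

We may now eliminate the $\mathcal H'$-component from $\cD_s\xi=0$, and also $U_{1/2}=2\partial V_{1/2}$. What remains is
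\[
(2\partial^*\partial+B_s)V_{1/2}=\tfrac s2\,V_{1/2},
\]
where $B_s$ is symmetric, uniformly bounded and norm-continuous in $s$.

Let $\lambda_j\to\infty$ be the eigenvalues of $\partial^*\partial$ on mode $\frac12$. The $j$-th eigenvalue of $2\partial^*\partial+B_s$ is continuous in $s$ and stays within a fixed distance of $2\lambda_j$. For large $j$ it therefore equals $s/2$ at some $s_j=4\lambda_j+O(1)$. Then $1/s_j\in\Jump(\Sigma)$, and $1/s_j\to0$.
\end{proof}

\subsection{Bifurcation from a Great $3$-Sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(b)]
Let $N=S^7\cap\C^2$. It is ruled by the orbits of a single Reeb field $A_w$, and the Reeb fields orthogonal to $A_w$ are normal to it. Thus $\tau=\upsilon=0$ on $N$, and $\sigma=0$ by \eqref{eq:structure}. So $\Sigma=\CP^1$ is striped, with $P=0$, and the metric $|\eta|^2$ has curvature $4$ and area $\pi$.

(i) \emph{The kernel.} Since $d\rho=d\alpha=-2\omega$, the bundle $L_k$ has constant curvature and degree $2-2k$. Hence $K_\Sigma\otimes L_k=\mathcal O(-2k)$. By the standard spectrum of the Dolbeault Laplacian on $\CP^1$, the eigenvalues of $\partial^*\partial$ on mode $k$ are $j(j+1-2k)$, for integers $j\ge\max(0,2k)$. Their complex multiplicities are $2j+1-2k$.

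In mode $1$, the equation $\cD_s\xi=0$ forces $V_1=0$ and $U_1$ constant. In any other mode, $U_k=\partial V_k/(1-k)$ and $V_k$ satisfies \eqref{eq:model}. The condition for a non-zero solution is
\[
(j-1)(j+2-2k)=s\,k(1-k).
\]
There are four cases.
\begin{itemize}
\item If $k=0$, then $j=1$. Together with mode $1$, this gives $\dim_\R K_0=6+2=8$.
\item If $k<0$, the right side is negative. So $j=0$ and $t=-k/2$.
\item If $k=\frac12$, then $s=4(j^2-1)$ with $j\ge2$.
\item If $k>1$, the two sides have opposite signs.
\end{itemize}
This determines $\Jump(\Sigma)$. In $\RP^7$ only the integer modes remain. In both cases $\Bif(\Sigma)\subset\Jump(\Sigma)$ by Theorem \ref{thm:general}(b).

(ii) \emph{A slice.} The $13$-dimensional group $\Sp(2)\Sp(1)$ preserves every $\varphi_{a,b}$, and the stabilizer of $N$ has Lie algebra $\mathfrak u(2)\oplus\mathfrak u(1)$. Thus $K_0$ is the tangent space to the orbit of $N$.

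Restrict the functional $s\cA_1+\cA_2$ of \S\ref{sec:action} to the normal graphs of sections orthogonal to $K_0$. The form $\psi_s$ has an invariant primitive, so the derivative of the functional vanishes along the orbits. Near $0$, these orbits are transverse to the slice. Small critical points on the slice are therefore associative.

(iii) \emph{Bifurcation.} Let $1/s_*\in\Jump(\Sigma)$, and put $K=\ker\cD_{s_*}\cap K_0^\perp$. By (i), $K$ lies in a single mode $k\ne0,1$. So the form $\langle nV,V\rangle=k\|V\|^2$ is definite on $K$.

Lyapunov--Schmidt reduction on the slice gives a function $F(z,s)$ of $z\in K$. It has a critical point at $z=0$ for every $s$ near $s_*$, with Hessian
\[
2(s-s_*)\langle nV,V\rangle+O\big((s-s_*)^2\big).
\]
This critical point is a non-degenerate minimum on one side of $s_*$, and a non-degenerate maximum on the other.

Suppose that $0$ were the only critical point in some fixed closed ball for all $s$ near $s_*$. That ball would be an isolating neighborhood for the gradient flows. By continuation \cite{Conley}, the Conley indices $S^0$ and $S^{\dim K}$ would agree, which is false. Hence there are non-zero critical points $z_j\to0$ with parameters $s_j\to s_*$.

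Finally, fix $s'$ with $1/s'\notin\Jump(\Sigma)$. For this parameter, $0$ is a non-degenerate, and hence isolated, critical point on the slice. By Lemma \ref{lem:ruled}, a Hopf-ruled associative close to $N$ is also associative for $s'$. So for large $j$ the associatives given by $z_j$ are not Hopf-ruled, and $1/s_*\in\Bif(\Sigma)$. The same argument applies in $\RP^7$.
\end{proof}

\end{document}
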